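\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\A}{\mathbb A}
\newcommand{\tP}{\widetilde P}
\newcommand{\te}{\widetilde e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title[Navier--Stokes--Fourier equations with kinetic coefficients]{Global Existence of Weak Solutions for\\ Compressible Navier--Stokes--Fourier Equations\\ with the Transport Coefficients of Kinetic Theory}
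\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions, for large periodic data, of the three-dimensional Navier--Stokes--Fourier system with the viscosity and the heat conductivity of the Chapman--Enskog theory. Both are proportional to $\vt^\omega$, and the whole range $1/2\le\omega\le1$, from hard spheres to Maxwell molecules, is covered. The bulk viscosity may vanish and there is no radiative term. The pressure may be a truncated virial law with a cold part, and it need not be monotone in the density. The viscous stress is identified wherever the density is positive. This means almost everywhere if the cold pressure contains an arbitrarily small multiple of $\log\rho$. We also prove weak--strong uniqueness, without thermodynamic stability. Both results rest on a weighted entropy inequality which controls the temperature near vacuum.
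\end{abstract}

\maketitle

\noindent{\bf AMS Classification numbers:} 76N10, 35D30, 35Q30.

\section{Introduction and main results}

Kinetic theory predicts that the viscosity and the heat conductivity of a gas are proportional to the same power $\vt^\omega$ of the temperature. For a repulsive potential $|x|^{-k}$ with $4\le k\le\infty$, the exponent is $\omega=\frac12+\frac2k\in[\frac12,1]$, and a dilute monatomic gas has no bulk viscosity \cite{CC}. The large-data theory in three dimensions has not reached these coefficients. Its standard results require a conductivity growing at least like $\vt^2$, and a radiative pressure as well when the viscosity depends on the temperature. The theorem of Bresch, Jabin and Wang \cite{BJW} on the truncated virial law, which is our starting point, assumes constant viscosities, a radiative pressure and a conductivity growing at least like $\vt^4$. Our purpose is to replace these three hypotheses by the laws of kinetic theory.

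On the torus $\TT$ of volume one, consider
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv\cs,\label{mom}\\
&\partial_t(\rho e)+\dv(\rho eu)+P\dv u=\cs:\nabla u+\dv(\kappa\nabla\vt).\label{heat}
\end{align}

\noindent{\bf Assumptions on the transport coefficients.} For constants $\mu_0,\kappa_0>0$, $\zeta_0\ge0$ and $\frac12\le\omega\le1$,
\begin{equation}\label{newton}
\cs=\vt^\omega\A\nabla u,\qquad \kappa=\kappa_0\vt^\omega,\qquad
\A\xi=\mu_0\bigl(\xi+\xi^T-\tfrac23(\tr\xi)\,{\rm Id}\bigr)+\zeta_0(\tr\xi)\,{\rm Id}.
\end{equation}
We write $Q(\xi)=\A\xi:\xi\ge0$. Then $|\A\xi|^2\le CQ(\xi)$, and integration by parts gives
\begin{equation}\label{korn}
\int_{\TT}Q(\nabla v)\ge\mu_0\int_{\TT}|\nabla v|^2 .
\end{equation}

\noindent{\bf Assumptions on the state law.} For a constant $a\ge0$,
\begin{equation}\label{law}
P=\rho^\gamma+a\log\rho+\tP(\rho,\vt),\qquad
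\rho e=\frac{\rho^\gamma}{\gamma-1}+a(\rho-1-\log\rho)+\rho\,\te(\rho,\vt).
\end{equation}
The functions $\tP$, $\te$ and the entropy $s$ are smooth on $(0,\infty)^2$ and satisfy the Gibbs relation $\vt\,ds=d\te+\tP\,d(1/\rho)$. We assume:
\begin{itemize}
\item[(A1)] $\tP,\te\to0$ as $\vt\to0$, and $\partial_\vt\tP\to0$ as $\rho\to0$. For some $N\ge1$,
\[
|\partial_\rho\partial_\vt\tP|\le C(1+\rho^{N-1}),\qquad \gamma>3N.
\]
\item[(A2)] The specific heat $c_v=\partial_\vt\te$ satisfies $c_v(\rho,\vt)\ge c>0$ and $c_v(1,\vt)\le C$.
\end{itemize}
The quantities $\tP$, $\rho\te$ and $\rho s$ are set equal to zero where $\rho=0$. The main example is the truncated virial law
\[
\tP=\vt\rho+\vt\sum_{n=2}^NB_n(\vt)\rho^n,\qquad
\te=c_0\vt-\sum_{n=2}^N\vt^2B_n'(\vt)\frac{\rho^{n-1}}{n-1},\qquad c_0>0,
\]
with $|B_n|+\vt|B_n'|+\vt^2|B_n''|\le C$ and $(\vt^2B_n')'\le0$. The $B_n$ may be negative, so $\partial_\rho P$ may change sign.

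Since $\gamma>3N\ge 3$, we can fix $\sigma\in(\frac12,\frac23)$ and $\delta\in(0,\frac13)$ such that, with $\tau=\delta/(1+\delta)$,
\begin{equation}\label{expo}
\frac{2N}{\gamma}+\sigma-\frac12<\frac23,\qquad
\frac16<\tau\Bigl(1-\frac1\gamma\Bigr)<\frac12-\frac N\gamma .
\end{equation}
The initial data satisfy $\rho_0\ge0$, $\int\rho_0>0$, $\vt_0>0$, $m_0=0$ on $\{\rho_0=0\}$, and
\begin{equation}\label{data}
\ce_0=\int_{\TT}\Bigl(\frac{|m_0|^2}{2\rho_0}+\rho_0e(\rho_0,\vt_0)\Bigr)<\infty,\qquad
\int_{\TT}\rho_0|\log\vt_0|^{4/3}<\infty .
\end{equation}

\begin{definition}\label{def}
A global weak solution is a triple $(\rho,u,\vt)$, with $\rho,\vt\ge0$, such that on every bounded time interval
\begin{gather*}
\rho\in C_{\rm weak}L^\gamma_x,\qquad \rho u\in C_{\rm weak}L^{2\gamma/(\gamma+1)}_x,\qquad u,\ \vt^{\omega/2}\in L^2_tH^1_x,\\
\vt^{\omega+\sigma}\in L^1_tL^3_x,\qquad \rho|\log\vt|^{1+\delta}\in L^\infty_tL^1_x,
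\end{gather*}
and the following properties hold.
\begin{itemize}
\item[(i)] Equations \eqref{mass} and \eqref{mom} hold in distributions with the data $\rho_0,m_0$. The stress $\cs$ is an integrable symmetric tensor, equal to $\vt^\omega\A\nabla u$ a.e.\ on $\{\rho>0\}$.
\item[(ii)] The entropy inequality
\begin{equation}\label{entropy}
\partial_t(\rho s)+\dv(\rho su)-\frac{\kappa_0}{\omega}\Delta\vt^\omega\ge\vt^{\omega-1}Q(\nabla u)+\kappa_0\vt^{\omega-2}|\nabla\vt|^2
\end{equation}
holds against nonnegative functions in $C_c^\infty([0,\infty)\times\TT)$, with the datum $\rho_0s(\rho_0,\vt_0)$. The right-hand side is extended to $\vt=0$ by lower semicontinuity.
\item[(iii)] $\ce(t):=\int(\frac12\rho|u|^2+\rho e)(t)\le\ce_0$ for a.e.\ $t$.
\item[(iv)] The weighted entropy inequality \eqref{weighted} below holds, with $W_K\in L^2_{t,x}$, for every integer $K\ge1$ and a.e.\ $t$.
\end{itemize}
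\end{definition}

If $\rho>0$ a.e., (i)--(iii) are the usual requirements, as in \cite{BJW}. Property (iv) is additional information; it is an identity for smooth solutions.

\begin{theorem}\label{main}
Let $\frac12\le\omega\le1$ and $a\ge0$, and assume {\rm(A1)}, {\rm(A2)} and \eqref{data}. Then \eqref{mass}--\eqref{newton} has a global weak solution. If $a>0$, then $\rho>0$ a.e., so that $\cs=\vt^\omega\A\nabla u$ almost everywhere.
\end{theorem}

\begin{theorem}\label{unique}
Under the same assumptions, let $(r,U,\Theta)$ be a classical solution on $[0,T]\times\TT$ with the same data. That is, $r,U,\Theta$ are $C^1$, $\nabla^2U$ and $\nabla^2\Theta$ are continuous, and $r,\Theta>0$. Then the following coincide with $(r,U,\Theta)$ on $[0,T]$:
\begin{itemize}
\item[(a)] every weak solution with $\rho>0$ a.e., and hence every weak solution when $a>0$;
\item[(b)] for any $a\ge0$, every weak solution produced by the proof of Theorem~\ref{main}.
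\end{itemize}
\end{theorem}

To our knowledge, Theorem~\ref{main} is the first global existence theorem for general large data in dimension three with the coefficients \eqref{newton}. Theorem~\ref{unique} seems to be the first weak--strong uniqueness result for the full system that allows a thermodynamically unstable pressure.

\begin{remark}
Two limitations should be stated. First, the cold pressure $\rho^\gamma$ is still needed, so the perfect gas is not covered. For $N\ge2$ the condition $\gamma>3N$ is stronger than the condition $\gamma>\max(4,2N)$ of \cite{BJW}. Second, if $a=0$ and a vacuum of positive measure is present, we do not exclude oscillations in time of the temperature inside it. On that set $\cs$ is only known to be a weak limit of Newtonian stresses. The entropy inequality \eqref{entropy} holds there without any defect.
\end{remark}

\section{Previous results on the Navier--Stokes--Fourier system}

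The barotropic theory is due to Lions \cite{Li} and was developed further by Feireisl, Novotn\'y and Petzeltov\'a (see \cite{Fe1}). It was extended to non-monotone pressures in \cite{BJ}, and recently to $\gamma>9/8$ in \cite{LZ}. With temperature, the closest results fall into three groups.

\medskip
\noindent 1) {\it Strong conduction without radiation.} {\sc E.~Feireisl} \cite{Fe1} treats constant viscosities, pressures $P_c(\rho)+\vt P_\vt(\rho)$ with $P_\vt$ nondecreasing and $P_\vt\le C(1+\rho^{\gamma/3})$, and $\kappa\sim1+\vt^\alpha$ with $\alpha\ge2$. {\sc D.~Bresch} and {\sc B.~Desjardins} \cite{BD} use the same growth in $\vt$, with special density-dependent viscosities and a cold pressure having a power singularity at vacuum. Our optional term $a\log\rho$ is a weaker singularity of that kind.

\medskip
\noindent 2) {\it Strong conduction with radiation.} Temperature-dependent viscosities are treated in \cite{Fe2,FN1}, with $\kappa\sim1+\vt^3$ and a pressure containing $\vt^4$. See \cite{FNS} for a related theory of liquids. {\sc E.~Feireisl} and {\sc A.~Novotn\'y} point out in \cite[Section 6]{FN3} that their theory depends on the radiative term in vacuum zones. The virial laws of \cite{BJW} also belong to this group. Weak--strong uniqueness is proved in \cite{FN2} under thermodynamic stability, and in \cite{Fe3,Ch} for non-monotone barotropic laws.

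\medskip
\noindent 3) {\it Power-law conduction in lower dimension.} There is a large one-dimensional literature motivated by kinetic theory; see for instance \cite{JK}. In two dimensions, {\sc Q.~Lei} and {\sc X.~Song} \cite{LS} obtain global strong solutions for a perfect gas with $\kappa=\kappa_0\vt^\alpha$, a constant shear viscosity, and a bulk viscosity that grows with the density.

\section{The weighted entropy estimate}\label{sec:est}

\subsection{Why the direct entropy bound is not enough}
The energy controls $\rho\vt$, which gives no information near vacuum. The entropy production controls $\vt^{\omega-1}Q(\nabla u)$ in $L^1_{t,x}$ and $\vt^\omega$ in $L^1_tL^3_x$. To deduce that $\cs$ is integrable, one would need $\vt^{1+\omega}\in L^1_{t,x}$.

We therefore multiply the temperature equation by $\vt^{\sigma-1}$ when $\vt$ is large. Decreasing multipliers of this kind are classical \cite{BG,Fe1}. The point here is that, for the coefficients \eqref{newton}, a single exponent $\sigma$ slightly above $\frac12$ meets three requirements:
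\begin{itemize}
\item $\omega+\sigma>1$, so the dissipation controls $\nabla u$ in $L^2$ through the unweighted inequality \eqref{korn};
\item $2\sigma>1$, so $\cs$ is better than integrable;
\item $\sigma-\omega$ is at most a small positive number, so the work of the pressure can be absorbed.
\end{itemize}
At low temperature, where $\kappa$ degenerates, a logarithmic weight makes $\rho su$ integrable.

\subsection{Consequences of the assumptions on the state law}
Put
\[
\Pi=\rho+\rho^N,\qquad \ell=\max(-\log\vt,0),\qquad E=\rho^\gamma+\rho\vt,\qquad Y=1+E+\rho\ell^{1+\delta}.
\]
The Gibbs relation gives $\partial_\vt s=c_v/\vt$, $\rho^2\partial_\rho s=-\partial_\vt\tP$ and $\rho^2\partial_\rho\te=\tP-\vt\partial_\vt\tP$. Integrating (A1) and (A2), we find
\begin{gather}
|\partial_\vt\tP|\le C\Pi,\qquad |\tP|\le C\vt\Pi,\qquad |\partial_\rho\tP|\le C\vt(1+\rho^{N-1}),\label{Pbounds}\\
\rho|s|\le C(\rho|\log\vt|+\rho|\log\rho|+\Pi),\qquad \rho\,\te(\rho,1)\le C(\rho|\log\rho|+\Pi).\label{sbounds}
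\end{gather}
Moreover
\begin{equation}\label{logs}
\rho\ell\le Y^{1-\tau}\rho^\tau,\qquad \Pi\ell^\delta\le Y^\tau\rho^{-\tau}\Pi,\qquad \rho\log^+\vt\le CY^{1/4}\rho^{3/4}.
\end{equation}
Since $\rho\le Y^{1/\gamma}$, the second condition in \eqref{expo} yields, for some $\eta>0$,
\begin{equation}\label{Ybounds}
\rho|s|\le CY^{5/6-\eta},\qquad \Pi\ell^\delta\le CY^{1/2-\eta}.
\end{equation}

\subsection{The weighted entropies}
For $K\ge1$ define
\[
f_K(\vt)=\begin{cases}(1-\log(K\vt))^\delta,&\vt<1/K,\\ 1,&1/K\le\vt\le K,\\ (\vt/K)^\sigma,&\vt>K,\end{cases}
\qquad h_K=\frac{f_K}{\vt}.
\]
Then $-h_K'\ge(1-\sigma)f_K/\vt^2$. Set $s_K=s+G_K$, where
\[
G_K=\int_1^\vt(f_K(\theta)-1)\,\partial_\vt s(\rho,\theta)\,d\theta,
\qquad\text{and}\qquad
W_K=\int_1^\vt f_K'(\theta)\,\partial_\vt\tP(\rho,\theta)\,d\theta .
\]
Again $\rho G_K$ and $W_K$ are set to zero where $\rho=0$. One has $\partial_\vt s_K=f_K\partial_\vt s$. An integration by parts gives $\rho^2\partial_\rho s_K=f_K\rho^2\partial_\rho s+W_K$. Hence, if a dot denotes $\partial_t+u\cdot\nabla$, equation \eqref{mass} implies
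\[
\rho\dot s_K=h_K\,\rho\vt\dot s-W_K\dv u .
\]
Since $\rho\vt\dot s$ is the left-hand side of \eqref{heat}, smooth solutions satisfy with equality
\begin{equation}\label{weighted}
\Bigl[\int_{\TT}\rho s_K\Bigr]_0^t\ge\int_0^t\!\!\int_{\{\rho>0\}}\Bigl(h_K\vt^\omega Q(\nabla u)-\kappa_0h_K'\vt^\omega|\nabla\vt|^2-W_K\dv u\Bigr).
\end{equation}

Both $G_K$ and $W_K$ vanish for $1/K\le\vt\le K$. From (A2) and \eqref{Pbounds}--\eqref{Ybounds},
\begin{align}
&0\le G_K\le\int_K^\vt\theta^{\sigma-1}c_v\,d\theta\le\te,\qquad |W_K|\le C\Pi\vt^\sigma&&\text{if }\vt>K,\label{hot}\\
&\max(0,\,c\rho\ell^{1+\delta}-C_K\rho)\le-\rho G_K\le CY,\qquad |W_K|\le C\Pi\ell^\delta&&\text{if }\vt<1/K.\label{cold}
\end{align}
The upper bounds in \eqref{cold} use $f_K-1\le\ell^\delta$.

The next lemma absorbs the work of the pressure.

\begin{lemma}\label{absorb}
Let $\rho,\vt\ge0$ be functions on $\TT$ with $\int\rho\ge M>0$ and $\int E\le E_*$. Let $K\ge K_0:=\max(1,2E_*/M)$, and suppose that
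\[
z=\bigl(\vt^{(\omega+\sigma)/2}-K^{(\omega+\sigma)/2}\bigr)_+
\]
belongs to $H^1$. Then $\|z\|_{L^6}\le C\|\nabla z\|_{L^2}$. Moreover, there is $\eta>0$ such that for all $L\ge1$
\begin{equation}\label{absorb1}
\int_{\{\vt>K,\ E>L\}}\Pi^2\vt^{2\sigma}\le CL^{-\eta}\Bigl(\|\nabla z\|_{L^2}^2+\int_{\{\vt>K\}}E\Bigr),
\end{equation}
with $C=C(M,E_*,K)$, while $\Pi^2\vt^{2\sigma}\le C_LE$ on $\{E\le L\}$.
\end{lemma}

\begin{proof}
The set $\{\vt>K\}$ carries a mass at most $M/2$. Therefore
\[
M/2\le\|\rho\|_{L^\gamma}\,|\{z=0\}|^{1-1/\gamma},
\]
and the Sobolev--Poincar\'e inequality gives the first claim.

Write $\Pi^2\vt^{2\sigma}=V\vt^{\omega+\sigma}$. Where $\vt\ge1$ and $E\ge1$, the inequality $\omega\ge\frac12$ and \eqref{expo} give
\[
V\le\Pi^2\rho^{\frac12-\sigma}(\rho\vt)^{\sigma-\frac12}\le CE^{\frac{2N}\gamma+\sigma-\frac12}=CE^{\frac23-\eta}.
\]
Thus $V\le CL^{-\eta}E^{2/3}$ on the domain of integration in \eqref{absorb1}. We conclude with $\vt^{\omega+\sigma}\le2z^2+2K^{\omega+\sigma}$ and $\int E^{2/3}z^2\le E_*^{2/3}\|z\|_{L^6}^2$.

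Finally, on $\{E\le L\}$ we have $\Pi^2\vt^{2\sigma}\le C_L\rho^{2-2\sigma}E^{2\sigma}\le C_LE$.
\end{proof}

\subsection{The a priori bounds}
Our approximations discard the viscous heating at very high temperature. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eps<1$, write $\chi_\eps=\chi(\eps\vt)$. We denote by \eqref{entropy}$_\eps$ and \eqref{weighted}$_\eps$ the inequalities in which $Q$ is replaced by $\chi_\eps Q$.

Call $(\rho,u,\vt)$ an \emph{$\eps$-flow} if, locally in time, $\rho$ and $\vt$ are bounded above and away from zero, $u,\vt\in L^2_tH^1_x$, and if \eqref{mass}, \eqref{entropy}$_\eps$ and \eqref{weighted}$_\eps$ hold together with
\begin{equation}\label{energyeps}
\ce(t)+\int_0^t\!\!\int_{\TT}\bigl((1-\chi_\eps)\vt^\omega Q(\nabla u)+\eps|u|^4\bigr)\le\ce_0 .
\end{equation}

\begin{proposition}\label{apriori}
Consider a family of $\eps$-flows, with arbitrary values of $\eps$. Assume that $\ce_0$ and $\int Y|_{t=0}$ are bounded and that the mass is bounded from below. Then, on every $(0,T)\times\TT$:
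\begin{itemize}
\item[(a)] $Y$, $\rho|u|^2$, $\rho\te$ and $a|\log\rho|$ are bounded in $L^\infty_tL^1_x$;
\item[(b)] $u$, $\vt^{\omega/2}$ and $\vt^{(\omega+\sigma)/2}$ are bounded in $L^2_tH^1_x$;
\item[(c)] $\cs=\vt^\omega\A\nabla u$, $\tP$, $\rho u\otimes u$, $\rho s$, $\rho su$ and $\nabla\vt^\omega$ are bounded in $L^q_{t,x}$ for some $q>1$;
\item[(d)] $W_K^2$ is equi-integrable for each $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\te\ge c\vt$, \eqref{energyeps} gives (a), except for the term $\rho\ell^{1+\delta}$. Fix an integer $K\ge K_0$. By \eqref{Ybounds}, \eqref{hot} and \eqref{cold},
\[
\int\rho s_K(t)\le C-c\int\rho\ell^{1+\delta}(t),\qquad \int\rho s_K(0)\ge-C.
\]
Where $\chi_\eps<1$ we have $\vt\ge1$, hence $h_K\le1$. So the dissipation missing from \eqref{weighted}$_\eps$ is controlled by \eqref{energyeps}. We obtain
\begin{multline}\label{key}
\int\rho\ell^{1+\delta}(t)+\int_0^t\!\!\int\Bigl((\vt^{\omega-1}+\vt^{\omega+\sigma-1})Q(\nabla u)+|\nabla\vt^{\omega/2}|^2+|\nabla\vt^{(\omega+\sigma)/2}|^2\Bigr)\\
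\le C+C\int_0^t\!\!\int|W_K|\,|\dv u| .
\end{multline}
The weight in front of $Q$ is at least $1$, because $\omega\le1<\omega+\sigma$. By \eqref{korn} and Young's inequality, the last integrand may be replaced by $W_K^2$. Next, \eqref{Ybounds}, \eqref{hot}, \eqref{cold} and Lemma~\ref{absorb} give
\[
\int W_K^2\le CL^{-\eta}\|\nabla z\|_{L^2}^2+C_L\int Y .
\]
Choose $L$ large and apply Gronwall's lemma. This bounds the left-hand side of \eqref{key} and proves (a). Then (b) follows from Lemma~\ref{absorb} and from
\begin{equation}\label{poincare}
\|v\|_{H^1}^2\le C\|\nabla v\|_{L^2}^2+C\int\rho|v|^2 ,
\end{equation}
which holds since the mass is bounded below and $\rho$ is bounded in $L^2$.

For (c), observe that
\[
|\cs|\le C\bigl(\vt^{\omega+\sigma-1}Q(\nabla u)\bigr)^{1/2}\,\vt^{(\omega+1-\sigma)/2},\qquad \omega+1-\sigma<\omega+\sigma .
\]
The bound on $\tP$ follows from $\vt\in L^{\omega+\sigma}_tL^3_x$ and $\Pi\in L^\infty_tL^3_x$. Both $\rho u$ and $\rho s$ are bounded in $L^\infty_tL^p_x$ for some $p>6/5$, the latter by \eqref{Ybounds}, and $u$ is bounded in $L^2_tL^6_x$. Lastly, $\nabla\vt^\omega=2\vt^{\omega/2}\nabla\vt^{\omega/2}$, and $\vt^{\omega/2}$ is bounded in $L^p_{t,x}$ for some $p>2$.

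For (d), we have $W_K^2\le C\Pi^2(\vt^{2\sigma}+\ell^{2\delta})$. Use Lemma~\ref{absorb} on $\{\vt>K_0\}$. On the complement, use \eqref{Ybounds} and the bound on $\Pi$ in $L^3$.
\end{proof}

\section{The strategy to construct weak solutions}

In a {\bf First Step}, we solve an approximate system in which $\|\dv u\|_{L^\infty}$ is penalized. The density is then bounded, and the continuity equation is left unchanged, so that all the weighted entropies keep their balance laws. A bound on $\dv u$ was used for another purpose in \cite{FLM}. In a {\bf Second Step}, we remove the approximation and obtain the effective flux identity of \cite{Li} outside vacuum. The variable viscosity is handled by a commutator, as in \cite{Fe2}. In a {\bf Third Step}, we prove compactness of the density with a logarithmic functional, in the spirit of \cite{CDL,BJ}, and we pass to the limit in the entropy inequality by convexity.

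We first collect the tools shared by these steps. Subsequences are extracted freely, and all convergences are local in time. A bar denotes a weak $L^1$ limit, and $\cov(g,h)=\overline{gh}-\bar g\,\bar h$.

\subsection{Renormalization}
We use the following consequence of the commutator lemma of \cite{DL}. Let $u\in L^2_tH^1_x$, and let $g\in L^\infty_tL^2_x$ be a vector whose components satisfy $\partial_tg_i+\dv(g_iu)=J_i\in L^1_{t,x}$. If $\Phi$ is $C^1$ with bounded gradient, then
\begin{equation}\label{DL}
\partial_t\Phi(g)+\dv(\Phi(g)u)+\bigl(g\cdot\nabla\Phi(g)-\Phi(g)\bigr)\dv u=\nabla\Phi(g)\cdot J,
\end{equation}
with initial value $\Phi(g|_{t=0})$. For a solution $\rho\in L^\infty_tL^\gamma_x$ of \eqref{mass}, this extends by approximation to $\Phi=\rho\log\rho$.

Suppose that $(\rho_n,u_n)$ solves \eqref{mass}, is bounded in $L^\infty_tL^\gamma_x\times L^2_tH^1_x$, and has initial densities converging in $L^\gamma$. Then $\rho_n$ and $\rho_n\log\rho_n$ converge in $L^2_tH^{-1}_x$. Hence the weak limit $(\rho,u)$ solves \eqref{mass}, and $D=\overline{\rho\log\rho}-\rho\log\rho\ge0$ satisfies
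\begin{equation}\label{defect}
\partial_tD+\dv(Du)=-\cov(\rho,\dv u),\qquad D|_{t=0}=0 .
\end{equation}

\subsection{Products of weak limits}
Say that $h_n$ is \emph{compact in space} if
\[
\sup_n\|h_n(t,x+y)-h_n(t,x)\|_{L^1_{t,x}}\to0\quad\text{as }y\to0.
\]
The following is a variant of \cite[Lemma 5.1]{Li}.

\begin{lemma}\label{product}
Let $g_n$ and $h_n$ converge weakly in $L^1$, one of the two being bounded in $L^\infty$. Assume that $h_n$ is compact in space and that $g_n$ is bounded in $BV_tH^{-j}_x$ for some $j$. Then $\cov(g,h)=0$.
\end{lemma}

\begin{proof}
In $\iint\varphi g_nh_n$, replace $h_n$ by a mollification in $x$. The error is small uniformly in $n$, by equi-integrability. Move the mollifier onto $\varphi g_n$. The resulting sequence is bounded and converges a.e., so we can pass to the limit in its product with $h_n$.
\end{proof}

\subsection{Compactness of the temperature outside vacuum}
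The argument below follows \cite[Chapter 3]{FN1}. In vacuum we define $\vt$ through the weak limit of a flux potential, as is done in \cite{Fe1}.

\begin{lemma}\label{temp}
Let $(\rho_n,u_n,\vt_n)$ be as in Proposition~\ref{apriori}, with $\rho_n\rightharpoonup\rho$. Define $\vt$ by $\vt_n^\omega\rightharpoonup\vt^\omega$. Then $\vt>0$ a.e.\ on $\{\rho>0\}$, and $\vt_n\to\vt$ in measure there. On $\{\rho=0\}$, $\rho_n\to0$ in measure.
\end{lemma}

\begin{proof}
The last claim holds because $\rho_n\ge0$. Let $\nu_{t,x}$ be the Young measure of $(\rho_n,\vt_n)$.

Let $b\in C^1([0,\infty))$ be constant near infinity, and let $\phi$ be a bounded Lipschitz function of $\vt^{\omega/2}$. By \eqref{DL} and Proposition~\ref{apriori}(b), Lemma~\ref{product} applies to $b(\rho_n)$ and $\phi(\vt_n)$. Hence $\nu=\nu^\rho\otimes\nu^\vt$ a.e. The bound on $\rho_n\ell_n$ then forces $\nu^\vt(\{0\})=0$ a.e.\ on $\{\rho>0\}$.

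The left-hand side of \eqref{entropy}$_\eps$ is a nonnegative measure. Its mass is bounded, as one sees by testing with a function of time. With Proposition~\ref{apriori}(c), it follows that $\rho_ns_n$ is bounded in $BV_tH^{-3}_x$. Lemma~\ref{product} gives $\cov(\rho s,\phi(\vt))=0$. On $\{\rho>0\}$ this reads
\[
\iiint y\,\bigl(s(y,\theta)-s(y,\theta')\bigr)\bigl(\phi(\theta)-\phi(\theta')\bigr)\,d\nu^\rho(y)\,d\nu^\vt(\theta)\,d\nu^\vt(\theta')=0 .
\]
Take $\phi$ strictly increasing. Since $\partial_\vt s>0$, $\nu^\vt$ is a Dirac mass.
\end{proof}

\section{First step: Solving an approximate system}

\begin{proposition}\label{approx}
Let $\rho_0,\vt_0$ be smooth and positive, let $u_0$ be a trigonometric polynomial, and let $0<\eps<1$. There is a global $\eps$-flow with these data such that
\begin{equation}\label{momeps}
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv(\vt^\omega\A\nabla u)+\nabla\lambda-\eps|u|^2u .
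\end{equation}
Here $\lambda$ is a measure satisfying $|\lambda|(I\times\TT)\le(\eps|I|\ce_0)^{1/2}$ for every time interval $I$.
\end{proposition}

\begin{proof}
\noindent{\it The Galerkin system.}
Let $X_k$ be the space of trigonometric vector fields of degree at most $k$ in each variable, with $k$ so large that $u_0\in X_k$. Choose an even integer $q=q_k$ such that $\|\dv v\|_{L^\infty}\le(1+\frac1k)\|\dv v\|_{L^q}$ for all $v\in X_k$. Put
\[
\lambda=\eps\|\dv u\|_{L^q}^{2-q}(\dv u)^{q-1}.
\]
This is the gradient of the convex functional $d\mapsto\frac\eps2\|d\|_{L^q}^2$ at $d=\dv u$, and $\|\lambda\|_{L^1}\le\eps\|\dv u\|_{L^q}$. We look for $u(t)\in X_k$ solving the projection of \eqref{momeps} on $X_k$, coupled with \eqref{mass} and
\begin{equation}\label{heateps}
\rho c_v\dot\vt-\dv(\kappa\nabla\vt)=\chi_\eps\vt^\omega Q(\nabla u)-\vt\,\partial_\vt\tP\,\dv u .
\end{equation}

A local classical solution is given by Schauder's theorem in $C^{1/2}([0,T_*];X_k)$. Given $u$, one solves \eqref{mass} by characteristics and \eqref{heateps} by the theory of scalar quasilinear parabolic equations \cite{Lie}. The projected momentum equation is then an ordinary differential equation with invertible mass matrix, and it returns a velocity which is Lipschitz in time.

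This solution satisfies \eqref{entropy}$_\eps$ and \eqref{weighted}$_\eps$ with equality, and
\[
\frac{d\ce}{dt}+\int\bigl((1-\chi_\eps)\vt^\omega Q(\nabla u)+\eps|u|^4\bigr)+\eps\|\dv u\|_{L^q}^2=0 .
\]
Thus $\lambda$ obeys the stated bound, and $\dv u$ is bounded in $L^2_tL^\infty_x$ uniformly in $k$. Consequently $\rho^{\pm1}$ is bounded on $[0,T]$ uniformly in $k$. The heating term in \eqref{heateps} is nonnegative and vanishes for $\vt\ge2/\eps$. So the maximum principle, \eqref{Pbounds} and $c_v\ge c$ bound $\vt^{\pm1}$, again uniformly in $k$.

For fixed $k$, $u$ is now Lipschitz in time with values in $X_k$, and $\vt^{1+\omega}$ solves a uniformly parabolic equation in nondivergence form with bounded coefficients. The Krylov--Safonov and Schauder estimates \cite{Lie} continue the solution for all time.

\medskip
\noindent{\it Weak limits as $k\to\infty$.}
The Galerkin solutions $(\rho_k,u_k,\vt_k)$ are $\eps$-flows, so Proposition~\ref{apriori} applies. By Lemma~\ref{temp}, $\vt_k\to\vt$ a.e. The momentum equation gives $\rho_ku_k\to\rho u$ in $C_{\rm weak}L^2_x$, hence in $L^2_tH^{-1}_x$. Therefore $\iint\rho_k|u_k-u|^2\to0$, and $u_k\to u$ in $L^2_{t,x}$. The total stress $\mathcal T_k=\cs_k-P_k\,{\rm Id}$ is bounded in $L^2_{t,x}$. We claim that, for each $t$,
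\begin{equation}\label{minty}
\limsup_{k\to\infty}\int_0^t\!\!\int\mathcal T_k:\nabla(u_k-u)\le0 .
\end{equation}

For $v\in X_k$ independent of time, testing with $u_k-v$ gives
\begin{multline*}
\frac12\frac d{dt}\int\rho_k|u_k-v|^2+\int\mathcal T_k:\nabla(u_k-v)+\int\rho_k(u_k-v)\cdot(u_k\cdot\nabla)v\\
=-\int\bigl(\lambda_k\dv(u_k-v)+\eps|u_k|^2u_k\cdot(u_k-v)\bigr)\le\Psi_{q_k}(v)-\Psi_{q_k}(u_k),
\end{multline*}
by convexity of $\Psi_q(v)=\frac\eps2\|\dv v\|_{L^q}^2+\frac\eps4\|v\|_{L^4}^4$.

Take a partition $0=t_0<\dots<t_J=t$ such that, for $i<J$, $u_k(t_i)\to u(t_i)$ in $L^2$, $u(t_i)\in H^1$ and $\Psi_\infty(u(t_i))<\infty$. Almost every time has these properties, and so does $0$. Let $v$ be the step function equal to $u(t_i)$ on $[t_i,t_{i+1})$. On each interval, apply the inequality above to a Fej\'er mean of $u(t_i)$; such means do not increase $\Psi_\infty$. Sum over $i$, let $k\to\infty$, and then let the order of the means tend to infinity. The terms at the left endpoints vanish in the limit, and those at the right endpoints have a good sign. By weak lower semicontinuity,
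\[
\limsup_{k\to\infty}\int_0^t\!\!\int\mathcal T_k:\nabla(u_k-v)\le-\int_0^t\!\!\int\rho(u-v)\cdot(u\cdot\nabla)v+\int_0^t\bigl(\Psi_\infty(v)-\Psi_\infty(u)\bigr).
\]
Now take for the interior points $t_i$ a translate of a uniform grid whose mesh tends to zero. By Fubini's theorem and the continuity of time translations, the translates can be chosen so that $v\to u$ in $L^2_tH^1_x\cap L^4_{t,x}$ and $\Psi_\infty(v)\to\Psi_\infty(u)$ in $L^1_t$. This proves \eqref{minty}.

\medskip
\noindent{\it Strong convergence.}
The tensor $\vt_k^\omega\A\nabla u-P(\rho,\vt_k)\,{\rm Id}$ converges strongly in $L^2$, so it may be subtracted from $\mathcal T_k$ in \eqref{minty}. Since $P$ is Lipschitz on the range of $(\rho_k,\vt_k)$, \eqref{korn} gives
\[
\limsup_k\int_0^t\!\!\int|\nabla(u_k-u)|^2\le C\limsup_k\int_0^t\!\!\int|\rho_k-\rho|^2\le C\int_0^t\!\!\int D .
\]
By \eqref{defect} and the Cauchy--Schwarz inequality, $\int D(t)\le C\int_0^t\!\int D$. Thus $D=0$, and $\rho_k$ and $\nabla u_k$ converge strongly in $L^2$. The equations pass to the limit. So do \eqref{entropy}$_\eps$, \eqref{weighted}$_\eps$ and \eqref{energyeps}, by weak lower semicontinuity of the terms in $|\nabla\vt|^2$ and $|u|^4$.
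\end{proof}

\section{Second step: The effective flux outside vacuum}\label{sec:flux}

Let the data satisfy \eqref{data}. Keep them on the set where $\rho_0,\vt_0\in[1/n,n]$ and $|m_0|\le n$. Elsewhere, take temperature $1$, velocity $0$, and $\rho_0$ truncated to $[1/n,n]$. Then smooth these bounded data. By \eqref{sbounds}, \eqref{hot}, \eqref{cold} and dominated convergence, we obtain data as in Proposition~\ref{approx} for which the density converges in $L^\gamma$, and the momentum, the energy density, $Y$, $\rho s$ and each $\rho s_K$ converge in $L^1$.

Let $(\rho_n,u_n,\vt_n)$ be the corresponding solutions with $\eps=\eps_n\to0$. They obey Proposition~\ref{apriori}. Moreover $\lambda_n\to0$ in total variation, and $\eps_n|u_n|^2u_n\to0$ in $L^{4/3}$ by \eqref{energyeps}. Let $\rho,u$ be the weak limits, and define $\vt$ as in Lemma~\ref{temp}. The equations give
\begin{equation}\label{conv}
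\rho_n\to\rho\ \text{ in }C_{\rm weak}L^\gamma_x,\qquad \rho_nu_n\to\rho u\ \text{ in }C_{\rm weak}L^{2\gamma/(\gamma+1)}_x .
\end{equation}
Since $2\gamma/(\gamma+1)>3/2$, the momenta converge in $L^2_tH^{-1}_x$, and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$.

\begin{proposition}\label{flux}
The pressures $P_n$ are equi-integrable. If $b\in C^1([0,\infty))$ is constant near infinity, then, with $\nu_0=\frac43\mu_0+\zeta_0$,
\begin{equation}\label{evf}
\cov(b(\rho),P)=\nu_0\vt^\omega\cov(b(\rho),\dv u)\qquad\text{a.e.\ on }\{\rho>0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cR=\nabla^2\Delta^{-1}$, which is bounded on $L^p$ for $1<p<\infty$. Define
\begin{gather*}
\psi_n=\Delta^{-1}\dv(\rho_nu_n),\qquad \mathcal C_n=u_n\cdot\cR(\rho_nu_n)-\cR:(\rho_nu_n\otimes u_n),\\
F_n=\cR:\cs_n-P_n+\int_{\TT}P_n+\mathcal C_n .
\end{gather*}
By \eqref{conv}, $\psi_n$ is bounded in $L^\infty_tL^3_x$ and converges in $C_tL^2_x$ to some $\psi$. Also $\mathcal C_n$ is bounded in $L^2_tL^{6/5}_x$.

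Applying $\Delta^{-1}\dv$ to \eqref{momeps} shows that $\partial_t\psi_n+u_n\cdot\nabla\psi_n-F_n$ tends to zero in total variation. Let $\varphi$ be smooth with compact support in $t>0$. Test the equation \eqref{DL} for $b_n=b(\rho_n)$ with $\varphi$ times a space-time mollification of $\psi_n$, and remove the mollification. We obtain
\begin{equation}\label{bog}
\iint\varphi\,b_nF_n=\iint\psi_n\Bigl(\varphi\,(\rho_nb'(\rho_n)-b_n)\dv u_n-b_n(\partial_t\varphi+u_n\cdot\nabla\varphi)\Bigr)+\|b\|_\infty\,o(1).
\end{equation}

\medskip
\noindent{\it Equi-integrability.}
Take $\varphi=\varphi(t)\ge0$ and $L$ large. Let $b$ be nondecreasing, equal to $0$ on $[1/L,L]$ and to $1$ on $[2L,\infty)$. On $[0,1/(2L)]$, let $b=-1$ if $a>0$ and $b=0$ if $a=0$. We arrange that $|\rho b'|\le C$. By Proposition~\ref{apriori}(a), $b_n$ and $b'(\rho_n)$ vanish outside a set whose measure tends to zero as $L\to\infty$, uniformly in $n$.

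All the functions multiplying $b_n$ or $\rho_nb'(\rho_n)$ in \eqref{bog} are bounded in some $L^q$ with $q>1$, except for the cold pressure $P_c(\rho_n)=\rho_n^\gamma+a\log\rho_n$. Since $bP_c=|b|\,|P_c|$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\iint\varphi\,|b_n|\,|P_c(\rho_n)|=0 .
\]
The bound on $P_c(\rho_n)$ in $L^\infty_tL^1_x$ takes care of small times. Hence $P_n$ is equi-integrable, and so is $F_n$.

\medskip
\noindent{\it The flux identity.}
Since $u_n\cdot\nabla\psi_n=\dv(\psi_nu_n)-\psi_n\dv u_n$, the limits satisfy
\[
\partial_t\psi+u\cdot\nabla\psi=\bar F,\qquad \partial_t\bar b+\dv(\bar bu)+\overline{(\rho b'-b)\dv u}=0 .
\]
Repeat the derivation of \eqref{bog} for these two equations, and compare the result with the limit of \eqref{bog}. This gives $\cov(b(\rho),F)=0$.

Recall Calder\'on's estimate $\|[\cR,w]g\|_{W^{1,p}}\le C\|w\|_{C^1}\|g\|_{L^p}$ for $1<p<\infty$. The function $\mathcal C_n$ is a commutator of $\cR$ with $u_n$, applied to $\rho_nu_n\in L^\infty_tL^{3/2}_x$. Mollifications of $u_n$ in $x$ approximate it in $L^2_tL^4_x$, uniformly in $n$. So $\mathcal C_n$ is compact in space. The same is trivially true of $\int_{\TT}P_n$. Lemma~\ref{product} yields
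\[
\cov(b(\rho),P)=\cov(b(\rho),\cR:\cs).
\]

For $M>0$, let $w_n=\min(\vt_n^\omega,M)$, which is bounded in $L^\infty\cap L^2_tH^1_x$. Since $\cR:\A\nabla u=\nu_0\dv u$,
\[
\cR:\cs_n=\nu_0w_n\dv u_n+[\cR,w_n]:\A\nabla u_n+\cR:\bigl((\vt_n^\omega-w_n)\A\nabla u_n\bigr).
\]
Mollifications of $w_n$ in $x$ approximate it in $L^4_{t,x}$, uniformly in $n$. So the second term is compact in space and has zero covariance with $b(\rho_n)$. The argument of $\cR$ in the third term is bounded by $|\cs_n|\one_{\{\vt_n^\omega>M\}}$. By Proposition~\ref{apriori}(c), this term tends to zero in $L^1$ as $M\to\infty$, uniformly in $n$. Finally, $w_n\to\min(\vt^\omega,M)$ in measure on $\{\rho>0\}$ by Lemma~\ref{temp}. Letting $M\to\infty$ gives \eqref{evf}.
\end{proof}

\section{Third step: Compactness of the density and proof of the existence result}

\noindent{\it A pointwise bound on the source of oscillations.}
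We claim that, almost everywhere,
\begin{equation}\label{source}
-\cov(\rho,\dv u)\le C(1+\vt)D .
\end{equation}
Both sides vanish on $\{\rho=0\}$. At almost every other point the temperature does not oscillate, so covariances of functions of $(\rho_n,\vt_n)$ are computed with the Young measure $\nu^\rho$ alone. In particular, two nondecreasing functions of the density have nonnegative covariance.

Put $L=C(1+\vt)^{1/(\gamma-N)}$ with $C$ large, and $T_L(y)=\min(y,L)$. By \eqref{Pbounds}, the function
\[
y\mapsto P(y,\vt)+C\vt L^{N-1}T_L(y)
\]
is nondecreasing. Let $b$ be as in Proposition~\ref{flux}, with $0\le b'\le1$. Then
\[
-\nu_0\vt^\omega\cov(b(\rho),\dv u)=-\cov(b,P)\le C\vt L^{N-1}\cov(b,T_L)\le C\vt L^{N-1}\cov(\rho,T_L).
\]
For $y\ge0$ and $\rho>0$,
\[
(y-\rho)\bigl(T_L(y)-T_L(\rho)\bigr)\le16L(\sqrt y-\sqrt\rho)^2\le16L\Bigl(y\log\frac y\rho-y+\rho\Bigr).
\]
To check the first inequality, distinguish whether $\max(y,\rho)\le4L$ or not. Integration against $\nu^\rho$ gives $\cov(\rho,T_L)\le16LD$. Now let $b$ tend to the identity, which is possible because $\gamma>2$. We obtain
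\[
-\cov(\rho,\dv u)\le C\vt^{1-\omega}L^ND.
\]
As $1-\omega\le\frac12$ and $N/(\gamma-N)<\frac12$, this is \eqref{source}.

\medskip
\noindent{\it Vanishing of the defect.}
The coefficient in \eqref{source} is unbounded, but it is integrable against $\rho$. For $\alpha>0$, let
\[
\Phi(\rho,D)=\rho\log\Bigl(1+\frac y\alpha\Bigr),\qquad y=\frac D{1+\rho+D}.
\]
This function has bounded gradient on $[0,\infty)^2$. It satisfies $\partial_D\Phi\ge0$ and
\[
D\,\partial_D\Phi=\rho\,\frac{y(1-y)}{\alpha+y}\le\rho,\qquad
\rho\,\partial_\rho\Phi+D\,\partial_D\Phi-\Phi=\frac{\rho}{1+\rho+D}\,\frac y{\alpha+y}\in[0,1].
\]
Apply \eqref{DL} to the pair $(\rho,D)\in L^\infty_tL^2_x$. By \eqref{defect} and \eqref{source},
\[
\int\Phi(\rho,D)(t)\le\int_0^t\!\!\int\bigl(C\rho(1+\vt)+|\dv u|\bigr).
\]
The right-hand side is finite, by the energy bound and Lemma~\ref{temp}, and it does not depend on $\alpha$. Letting $\alpha\to0$ shows that $D=0$ a.e.\ on $\{\rho>0\}$. Thus $\rho_n\to\rho$ a.e., after extraction.

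\medskip
\noindent{\it The equations and the energy inequality.}
On $\{\rho>0\}$, the pair $(\rho_n,\vt_n)$ converges a.e.\ to a point of $(0,\infty)^2$. On $\{\rho=0\}$, the functions $\tP_n$, $\rho_ns_n$ and $W_K(\rho_n,\vt_n)$ tend to zero in measure, by \eqref{Pbounds}--\eqref{logs}, \eqref{hot} and \eqref{cold}. By equi-integrability, $P_n\to P$ and $\rho_ns_n\to\rho s$ in $L^1$, $\rho_ns_nu_n\rightharpoonup\rho su$, and $W_K(\rho_n,\vt_n)\to W_K$ in $L^2$.

Let $\cs$ be the weak limit of $\cs_n$. By Egorov's theorem it equals $\vt^\omega\A\nabla u$ on $\{\rho>0\}$. This proves (i) of Definition~\ref{def}. Fatou's lemma gives (iii). If $a>0$, it also gives $\log\rho\in L^\infty_tL^1_x$, and hence $\rho>0$ a.e.

\medskip
\noindent{\it The entropy inequality.}
Put $w=\vt^\omega$. The conductive entropy flux is linear in $w$, and the entropy production is
\[
\frac{Q(\nabla u)}{w^{1/\omega-1}}+\frac{\kappa_0}{\omega^2}\frac{|\nabla w|^2}{w}.
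\]
The function $(\xi,w)\mapsto Q(\xi)w^{-p}$ is convex for $0\le p\le1$. With $p=1/\omega-1$, this is exactly the range $\frac12\le\omega\le1$. The second term is convex in $(\nabla w,w)$.

We have $w_n\rightharpoonup w$ by the definition of $\vt$, and $\nabla w_n\rightharpoonup\nabla w$. Also $\chi(\eps_n\vt_n)^{1/2}\nabla u_n\rightharpoonup\nabla u$, since $\chi(\eps_n\vt_n)\to1$ in measure. Weak lower semicontinuity proves \eqref{entropy} on the whole domain, vacuum included. Together with Fatou's lemma, it also gives the regularity required in Definition~\ref{def}.

\medskip
\noindent{\it The weighted inequalities.}
For $L\ge K$, the definition of $G_K$ gives
\[
\rho G_K\le L^\sigma\rho\bigl(s(\rho,L)-s(\rho,1)\bigr)+L^{\sigma-1}\rho\te .
\]
So the positive part of $\rho_nG_K(\rho_n,\vt_n)$ is equi-integrable, and it tends to zero in $L^1(\{\rho=0\})$. Fatou's lemma applies to the negative part, in the direction required by \eqref{weighted}. The term $W_K\dv u$ converges. The dissipation on $\{\rho>0\}$ is lower semicontinuous, because it is nonnegative and convex in $(\nabla u,\nabla w)$, and $\vt_n$ converges a.e.\ there. We multiply \eqref{weighted}$_\eps$ by a nonnegative function of $t$, integrate, and pass to the limit. This gives (iv) and completes the proof of Theorem~\ref{main}.\qed

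\section{Weak--strong uniqueness}

We modify the relative energy of \cite{FN2} in two ways. A convex function of the density compensates for the instability, as in the barotropic case \cite{Fe3,Ch}. The weighted entropy takes over the role of the radiative term.

Let first $(\rho,u,\vt)$ be a weak solution with $\rho>0$ a.e. A hat denotes a quantity evaluated on $(r,U,\Theta)$. We write $v=u-U$ and $D_t=\partial_t+U\cdot\nabla$. Fix an integer $K\ge K_0$ with $2/K\le\Theta\le K/2$, and set $\beta=\min(\frac14,\frac12\min\Theta)$. By \eqref{weighted}, the function $z$ of Lemma~\ref{absorb} belongs to $L^2_tH^1_x$. As $2-\omega-\sigma<\omega+\sigma$, it follows that $\vt\in L^1_tW^{1,1}_x$.

\medskip
\noindent{\it The functional.}
Let $H(\rho,\vt)=\rho(e-\Theta s)$, and define
\[
\cF=\frac12\rho|v|^2+H(\rho,\vt)-H(r,\Theta)-\partial_\rho H(r,\Theta)(\rho-r)+\Lambda\Bigl(\rho\log\frac\rho r-\rho+r\Bigr)-\beta\rho G_K .
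\]
For a large constant $\Lambda$, \eqref{Pbounds} gives
\[
\partial_\rho^2\bigl(H(\rho,\Theta)+\Lambda\rho\log\rho\bigr)=\frac{\partial_\rho P(\rho,\Theta)+\Lambda}\rho\ge c(\rho^{-1}+\rho^{\gamma-2})+a\rho^{-2}.
\]
Moreover
\[
H(\rho,\vt)-H(\rho,\Theta)=\rho\int_\Theta^\vt\Bigl(1-\frac\Theta\theta\Bigr)c_v\,d\theta\ge0.
\]
By \eqref{hot}, this is at least $2\beta\rho G_K$ when $\vt>K$. Let $\mathcal O=\{r/2\le\rho\le2r,\ 1/K\le\vt\le K\}$. Using also $c_v\ge c$ and \eqref{cold}, we find
\begin{equation}\label{coercive}
C\cF\ge\rho|v|^2+(\rho-r)^2+(\vt-\Theta)^2\one_{\{\vt\le K\}}+(Y+a|\log\rho|)\one_{\mathcal O^c}.
\end{equation}
Also $\int\cF$ is bounded in time and vanishes initially.

\medskip
\noindent{\it The relative energy inequality.}
We combine the following:
\begin{itemize}
\item the energy inequality;
\item \eqref{entropy} tested with $\Theta-\beta>0$, and $\beta$ times \eqref{weighted};
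\item \eqref{mom} tested with $U$;
\item \eqref{mass} tested with $\frac12|U|^2-g-\Lambda\log r$, where $g=\partial_\rho H(r,\Theta)$;
\item $\Lambda$ times \eqref{DL} for $\rho\log\rho$.
\end{itemize}
We use $rg-H(r,\Theta)=\widehat P$ and $dg=d\widehat P/r-\widehat s\,d\Theta$, together with the equations
\[
rD_tU=\dv\widehat\cs-\nabla\widehat P,\qquad r\Theta D_t\widehat s=\widehat\cs:\nabla U+\dv(\widehat\kappa\nabla\Theta).
\]
The result is that, for a.e.\ $t\le T$,
\begin{equation}\label{rel}
\Bigl[\int\cF\Bigr]_0^t+\int_0^t\!\!\int(I_1+I_2)\le\int_0^t\!\!\int(R+Z+\beta W_K\dv u).
\end{equation}
Here, with $X=\nabla\vt/\vt$ and $\widehat X=\nabla\Theta/\Theta$,
\begin{align*}
I_1&=\frac{\Theta+\beta(f_K-1)}\vt\,\cs:\nabla u-\cs:\nabla U-\widehat\cs:\nabla u+\frac\vt\Theta\,\widehat\cs:\nabla U,\\
I_2&=(\Theta-\beta-\beta\vt^2h_K')\,\kappa|X|^2-\Theta\kappa\,X\cdot\widehat X-\vt\widehat\kappa\,\widehat X\cdot(X-\widehat X),\\
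R&=-\rho v\cdot(v\cdot\nabla)U-\rho(s-\widehat s)\,v\cdot\nabla\Theta+\Bigl(1-\frac\rho r\Bigr)\bigl(v\cdot\dv\widehat\cs+\Lambda\dv(rv)\bigr),\\
Z&=(\widehat P-P)\dv U-\rho(s-\widehat s)D_t\Theta+\Bigl(1-\frac\rho r\Bigr)D_t\widehat P+(\vt-\Theta)\,rD_t\widehat s .
\end{align*}

\medskip
\noindent{\it The dissipation.}
On $\{\vt\le K\}$ we have $f_K\ge1$, $-\vt^2h_K'\ge1$ and $\vt^{\omega-1}\ge c$. With $\xi=\nabla u-\frac\vt\Theta\nabla U$, this gives
\begin{align*}
I_1&\ge\Theta\vt^{\omega-1}Q(\xi)+(\vt^\omega-\Theta^\omega)\,\A\nabla U:\xi\ge cQ(\nabla v)-C(\vt-\Theta)^2,\\
I_2&\ge\Theta\kappa|X-\widehat X|^2+(\Theta\kappa-\vt\widehat\kappa)\,\widehat X\cdot(X-\widehat X)\ge-C(\vt-\Theta)^2 .
\end{align*}
On $\{\vt>K\}$, Young's inequality and $2-\omega-\sigma\le\omega+1-\sigma$ give
\begin{align*}
I_1+I_2&\ge c\vt^{\omega+\sigma-1}Q(\nabla u)+c\vt^{\omega+\sigma}|X|^2-C\vt^\omega Q(\nabla u)^{1/2}-C\vt|X|\\
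&\ge cQ(\nabla v)+c|\nabla z|^2-C\vt^{\omega+1-\sigma}.
\end{align*}
Hence, by \eqref{korn}, \eqref{poincare} and \eqref{coercive},
\begin{equation}\label{diss}
\int(I_1+I_2)\ge c\|v\|_{H^1}^2+c\|\nabla z\|_{L^2}^2-C\int\cF-C\int_{\{\vt>K\}}\vt^{\omega+1-\sigma}.
\end{equation}

\medskip
\noindent{\it The remainders.}
We have $|\rho(s-\widehat s)|^2\le C\cF$ on $\mathcal O$. By \eqref{Ybounds}, $|\rho(s-\widehat s)|^{6/5}\le C\cF$ on $\mathcal O^c$. Since $\int\cF$ is bounded, $\|\rho(s-\widehat s)\|_{L^{6/5}}^2\le C\int\cF$. Therefore
\[
\int|R|\le C\int\cF+C\|v\|_{H^1}\Bigl(\int\cF\Bigr)^{1/2}.
\]

As a function of $(\rho,\vt)$, $Z$ vanishes at $(r,\Theta)$ together with its first derivatives. This follows from $D_tr=-r\dv U$ and $\rho^2\partial_\rho s=-\partial_\vt P$. So $|Z|\le C\cF$ on $\mathcal O$. On $\mathcal O^c$ we use \eqref{Pbounds}, \eqref{Ybounds}, and $\vt\Pi\le\vt+\Pi^2\vt^{2\sigma}$ for $\vt\ge1$. The function $W_K$ vanishes on $\mathcal O$ and obeys \eqref{hot} and \eqref{cold}. Altogether,
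\[
|Z|+W_K^2+|W_K\dv U|\le C\cF+C(\vt+\Pi^2\vt^{2\sigma})\one_{\{\vt>K\}}.
\]
Insert these bounds and \eqref{diss} in \eqref{rel}, and use Young's inequality for $R$ and $W_K\dv v$:
\begin{multline*}
\Bigl[\int\cF\Bigr]_0^t+c\int_0^t\bigl(\|v\|_{H^1}^2+\|\nabla z\|_{L^2}^2\bigr)\\
\le C\int_0^t\!\!\int\cF+C\int_0^t\!\!\int_{\{\vt>K\}}\bigl(\vt+\vt^{\omega+1-\sigma}+\Pi^2\vt^{2\sigma}\bigr).
\end{multline*}
Both $1$ and $\omega+1-\sigma$ are smaller than $\omega+\sigma$. So, for any $\alpha>0$, $\vt+\vt^{\omega+1-\sigma}\le\alpha z^2+C_\alpha$ on $\{\vt>K\}$. By Lemma~\ref{absorb} and \eqref{coercive}, the last spatial integral is at most $C\alpha\|\nabla z\|_{L^2}^2+C_\alpha\int\cF$. Taking $\alpha$ small, Gronwall's lemma gives
\begin{equation}\label{stab}
\int\cF(t)+c\int_0^t\|v\|_{H^1}^2\le C\int\cF(0)=0 .
\end{equation}
This proves Theorem~\ref{unique}(a).

\medskip
\noindent{\it Proof of {\rm(b)}.}
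Apply the same computation to the approximations of Section~\ref{sec:flux}, whose densities are positive. By Proposition~\ref{apriori}, all constants are uniform in $n$. There are two changes.

First, the leading term of $I_1$ carries the factor $\chi(\eps_n\vt_n)$. For large $n$ this factor differs from $1$ only where $\vt_n>K$. There
\[
\frac{\Theta+\beta(f_K-1)}{\vt_n}\le\frac12+\beta\le1,
\]
so the dissipation in \eqref{energyeps} makes up for the loss.

Second, \eqref{momeps} contributes the terms $\iint\dv U\,d\lambda_n$ and $\eps_n\iint|u_n|^2u_n\cdot U$. They tend to zero, uniformly in $t\le T$.

Since $\int\cF_n(0)\to0$, estimate \eqref{stab} holds with $o(1)$ on the right. By \eqref{coercive}, $(\rho_n,u_n,\vt_n)\to(r,U,\Theta)$ in measure on $[0,T]\times\TT$. This identifies the limit.\qed

\end{document}
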